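\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\dn{\downarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Continua whose hyperspaces embed in $\R^3$ are planar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F16, 54B20, 54C25, 54F15}
\keywords{hyperspace of subcontinua, Whitney level, planar embeddings, linking number}

\begin{abstract}
We prove that a continuum embeds in the plane if its hyperspace of subcontinua
embeds in $\R^3$. This answers a question recorded by Nadler in 1978. The proof
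rests on a criterion for embeddability in the $2$-sphere which applies to all
continua, locally connected or not.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{continuum} is a nonempty compact connected metric space. The
\emph{hyperspace} $C(X)$ of a continuum $X$ is the set of its subcontinua with
the Hausdorff metric; the singletons form a copy of $X$ in it. In the simplest
cases the hyperspace can be drawn. For an arc and for a circle it is a disc, with
the singletons on the boundary. In general $C(X)$ is acyclic but need not be
contractible \cite{Ke}, and it is infinite-dimensional already when $\dim X=2$,
see \cite{LS}.

Several classes of continua are known to have hyperspaces which fit in $\R^3$.
Transue \cite{Tr} showed this for the pseudo-arc in 1967. Henderson \cite{He}
extended it to all chainable continua, Rogers \cite{Rog} proved it for circle-like
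plane continua, and Tymchatyn \cite{Ty} for hereditarily indecomposable plane
continua. All these continua are planar. The following question is recorded in
Nadler's book \cite[Chapter III]{Na}, see also the survey of Illanes \cite{Il}:
\begin{quote}
If $C(X)$ can be embedded in $\R^3$, must $X$ be embeddable in $\R^2$?
\end{quote}

The answer is known to be positive for circle-like continua, and for locally
connected ones, where the only nondegenerate possibilities are the arc, the circle,
the simple triod and the noose, see \cite{Na,Il}. To our knowledge the question has
remained open in general, and even for hereditarily indecomposable continua.

The difficulty lies in recognizing planarity. Claytor \cite{Cl} characterized the
locally connected continua which embed in the sphere $S^2$ by four forbidden
subspaces. For locally connected continua, Rosicki \cite{Ros} showed that an
embedding of the cone in $\R^3$ forces embeddability in $S^2$, and Skopenkov
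\cite{Sk} showed that the van Kampen obstruction, in its deleted product form,
decides planarity. However, a hyperspace is usually not a cone, and the van Kampen
obstruction vanishes for the non-planar triadic solenoid \cite{Sk}. The
completeness theorem of Melikhov \& Shchepin \cite{MS} for arbitrary compacta
concerns higher dimensions only.

We answer the question for all continua. The proof also covers the Whitney levels
of $X$, whose definition is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $X$ be a continuum such that $C(X)$ embeds in $\R^3$. Then $X$ embeds in the
plane, and every Whitney level of $X$ embeds in $S^2$.
\end{theorem}

\begin{corollary}\label{cor:hi}
A hereditarily indecomposable continuum is planar if and only if its hyperspace
embeds in $\R^3$.
\end{corollary}

Only one property of the position of the singletons in $C(X)$ is needed.

\begin{definition}\label{def:per}
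Let $X\subset Y$ be compact subsets of $\R^3$. A \emph{sleeve} is an open set $W$
with $Y\setminus X\subset W\subset\R^3\setminus X$. We call $X$ \emph{peripheral}
in $Y$ if for every sleeve $W$ there is a homotopy $h\colon Y\times[0,1]\to\R^3$
from the inclusion to a constant map such that $h(Y\times(0,1])\subset W$.
\end{definition}

\begin{theorem}\label{thm:crit}
A continuum embeds in $S^2$ if and only if it is homeomorphic to a peripheral
subset of a compact set in $\R^3$.
\end{theorem}

A closed subset $X$ of an absolute retract $Y$ is a \emph{$Z$-set} if there is a
homotopy $f_t\colon Y\to Y$ with $f_0$ the identity and $f_t(Y)\cap X=\emptyset$
for $t>0$.

\begin{corollary}\label{cor:ar}
Every continuum which is a $Z$-set in a compact absolute retract $Y\subset\R^3$
embeds in $S^2$.
\end{corollary}

Section~\ref{sec:prelim} lists the known results that we use. In
Section~\ref{sec:access} we show that nearby points of a peripheral continuum can
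be connected with the help of short paths running beside $Y$; the arguments there
are in the spirit of Wilder \cite{Wi}. In Section~\ref{sec:order} we assign to two
such paths a crossing number, modelled on that of van Kampen \cite{vK}, and prove
that it comes from a linear ordering of their ends. In
Section~\ref{sec:embeddings} the ordering is used to remove all crossings. This
yields a locally connected continuum containing the given one, from which we
exclude Claytor's subspaces by a parity argument, as Skopenkov does in \cite{Sk}.
The main results are proved at the end of that section.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for an open ball in $\R^3$. A family of sets is \emph{null} if
for every $\eps>0$ only finitely many of its members have diameter at least
$\eps$. A \emph{Peano continuum} is a locally connected continuum.

Homology is singular with coefficients in $\Z_2$, and \emph{cycle} means
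$1$-cycle. The same letter denotes a path, its image and the chain it defines, and
paths are subdivided and reversed without comment. The linking number
$\lk(z,z')\in\Z_2$ of two disjoint cycles in $\R^3$ is symmetric and additive, and
it depends only on the homology class of $z$ in the complement of $z'$. The next
lemma consists of three instances of exactness of the Mayer--Vietoris sequence.

\begin{lemma}\label{lem:mv}
Let $U,V\subset\R^3$ be open.
\begin{itemize}
\item[(a)] If $1$-chains $\sigma\subset U$ and $\tau\subset V$ both have boundary
$p+q$, and $\sigma+\tau$ bounds in $U\cup V$, then $p$ and $q$ lie in one
component of $U\cap V$.
\item[(b)] A cycle in $U$ which bounds in $U\cup V$ is homologous in $U$ to a
cycle in $U\cap V$.
\item[(c)] If $U\cup V=\R^3$, then a cycle in $U\cap V$ which bounds in $U$ and in
$V$ bounds in $U\cap V$.
\end{itemize}
\end{lemma}

Let $K$ be one of the Kuratowski graphs $K_5$, $K_{3,3}$. The edges disjoint from
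a given edge $f$ form a simple closed curve $C_f$. Let $K^+$ be obtained by
joining a new vertex to all vertices of $K$, and let $\Delta_f$ be the triangle
spanned by $f$ and the new vertex.

\begin{proposition}[Conway \& Gordon \cite{CG}, Sachs \cite{Sa}]\label{prop:cgs}
If $\phi\colon K^+\to\R^3$ is continuous and
$\phi(C_f)\cap\phi(\Delta_f)=\emptyset$ for every edge $f$ of $K$, then
$\sum_f\lk(\phi(C_f),\phi(\Delta_f))=1$.
\end{proposition}

This is usually stated for piecewise linear embeddings. The form above follows,
since a small perturbation does not change the linking numbers.

Pick an edge $ab$ of $K$ and an interior point $a'$ of it, and let $K'$ be $K$
without the open subarc from $a$ to $a'$. Take a null sequence of copies $K'_n$ of
$K'$, with marked points $a_n,a_n',b_n$, which are disjoint except that
$a_n'=a_{n+1}$, and which converge to a further point $p$. The \emph{Claytor
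curve} $K^\infty$ consists of these copies and of an arc which has $p$ as an
endpoint and meets none of them.

\begin{proposition}[Claytor \cite{Cl}, see also \cite{Sk,Sk2}]\label{prop:claytor}
A Peano continuum embeds in $S^2$ if and only if it contains no copy of $K_5$,
$K_{3,3}$, $K_5^\infty$ or $K_{3,3}^\infty$.
\end{proposition}

A \emph{Whitney map} for a continuum $M$ is a continuous function
$\mu\colon C(M)\to[0,\infty)$ which vanishes on singletons and satisfies
$\mu(A)<\mu(B)$ for $A\subsetneq B$. The \emph{Whitney levels} $\mu^{-1}(t)$,
$0\le t<\mu(M)$, are continua \cite{Na}, and $\mu^{-1}(0)$ is homeomorphic to $M$.
By a theorem of Ward \cite{Wa}, $\mu$ extends to a Whitney map for any continuum
containing $M$. By a theorem of Bing \cite{Bi} and Moise \cite{Mo}, every Peano
continuum has a convex metric. In such a metric the closed $r$-neighbourhood of a
subcontinuum $A$ is a continuum which depends continuously on $(A,r)$, and it
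grows strictly with $r$ until it fills the space, see \cite{Na}.

\section{Accesses and chords}\label{sec:access}

Until the proof of Theorem~\ref{thm:crit} is complete, $X$ is a nondegenerate
continuum which is peripheral in a compact set $Y\subset\R^3$. Put
$$
E:=\R^3\setminus Y,\qquad N_r:=\{p\in\R^3:\dist(p,X)<r\}.
$$
A path is \emph{polygonal} if each of its subpaths which misses $X$ is piecewise
linear.

By the Tietze theorem, the homotopy of Definition~\ref{def:per} extends to a
homotopy $h\colon\R^3\times[0,1]\to\R^3$ from the identity to a constant map. We
call such an extension a \emph{contraction into $W$}, and write $h_p$ for the path
$t\mapsto h(p,t)$. The set
$$
W^h:=\{p\in\R^3: h_p\subset W\}
$$
is a sleeve contained in $W$, and every cycle in $W^h$ bounds in $W$.

A sleeve is \emph{round} if it is a union of balls $B(y,r)$ with
$y\in Y\setminus X$ and $r\le\dist(y,X)/2$. Every sleeve contains a round one. A
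point $p$ of such a ball satisfies
\begin{equation}\label{eq:round}
|p-y|<\dist(p,X).
\end{equation}

An open set $U\subset\R^3\setminus X$ is \emph{locally connected at $X$} if
$X\subset\overline U$ and for every $\eps>0$ there is $\delta>0$ such that, for
all $x\in X$, any two points of $U\cap B(x,\delta)$ are joined by a path in
$U\cap B(x,\eps)$. By concatenating shorter and shorter paths, one can then also
join any two points of $(U\cup X)\cap B(x,\delta)$ by a polygonal path in
$B(x,\eps)$ which lies in $U$ apart from its endpoints.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(a)] The set $Y\setminus X$ is connected and dense in $Y$.
\item[(b)] Every round sleeve is connected, and locally connected at $X$.
\item[(c)] Let $h$ be a contraction into $W$. For every $\eps>0$ there is
$\delta>0$ such that, for all $x\in X$, every cycle in $W^h\cap B(x,\delta)$
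bounds in $W\cap B(x,\eps)$.
\item[(d)] The set $E$ is connected, locally connected at $X$, and $H_1(E)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $O$ is an open neighbourhood of $Y$, then $O\setminus X$ is a sleeve, so $Y$
contracts in $O$. Hence $Y$ has the \v{C}ech cohomology of a point. Thus $Y$ is
connected, and by Alexander duality $E$ is connected and $H_1(E)=0$.

(a) Every sleeve contains a connected set whose closure contains $Y$, namely
$h(Y\times(0,1])$. Applied to a round sleeve, this and \eqref{eq:round} give
density. If $Y\setminus X$ were disconnected, some sleeve would be a union of two
disjoint open sets which both meet $Y$, and it could not contain such a set.

(b), (c) Let $h$ be a contraction into $W$. Choose $t>0$ such that during
the time $[0,t]$ the points of $N_1$ move less than $\eps/2$. The compact set
$h(X\times\{t\})$ lies in $W$. So there is $\eta\in(0,\eps/2)$ with
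$B(h(x,t),\eta)\subset W$ for all $x\in X$, and there is a positive
$\delta<\min\{1,\eps/2\}$ with $h(B(x,\delta)\times\{t\})\subset B(h(x,t),\eta)$
for all $x\in X$. Thus $W^h\cap B(x,\delta)$ contracts in $W\cap B(x,\eps)$, which
gives (c). In particular, any two points of $(Y\setminus X)\cap B(x,\delta)$ are
joined in $W\cap B(x,\eps)$. If $W$ is round, then by \eqref{eq:round} every point
of $W\cap B(x,\delta/2)$ is joined to such a point by a segment in
$W\cap B(x,\delta)$. Together with (a) this gives (b).

(d) If $Y$ contained a closed ball about $x\in X$, then by Brouwer's theorem its
image under a contraction would still contain $x$ at small positive times. This is
impossible, so $X\subset\overline E$.

Suppose that $E$ is not locally connected at $X$. By compactness there are a ball
$B=B(x,\eps)$ with $x\in X$ and points $p_n,q_n\to x$ such that $p_n$ and $q_n$
lie in different components of $B\setminus Y$. So they are separated in $\R^3$ by
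$A:=(Y\cap B)\cup\partial B$. Let $h$ be a contraction into the sleeve
$\R^3\setminus(X\cup\{p_n,q_n:n\ge1\})$, and put
$$
H_s(y):=h\bigl(y,\,s(1-|y-x|/\eps)\bigr),\qquad y\in A,\ s\in[0,1].
$$
This homotopy starts at the inclusion and misses all $p_n,q_n$. The compact set
$H_1(A)$ misses $x$, so it misses the segment $[p_n,q_n]$ for large $n$. Hence the
maps $A\to S^2$ given by the directions from $p_n$ and from $q_n$ are homotopic.
By Borsuk's separation criterion \cite[Chapter VI]{HW}, this happens only if $A$
does not separate $p_n$ from $q_n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:D}
There are a point $v\in E$ and a compact set $D$ with $D\cap Y=X$ such that
$D\setminus X$ is a union of segments, locally finite in $\R^3\setminus X$, and
every $x\in X$ is joined to $v$ by a path $d_x\subset D$ with $d_x\cap X=\{x\}$.
\end{lemma}

\begin{proof}
Let $\delta_n\le2^{-n}$ be a decreasing sequence such that $\delta_n$ corresponds
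to $\eps=2^{-n}$ in the local connectedness of $E$ at $X$. Choose finite sets
$S_n\subset E\cap N_{\delta_n}$ which meet $B(x,\delta_n)$ for all $x\in X$. For
each pair $p\in S_n$, $q\in S_{n+1}$ contained in some $B(x,\delta_n)$, choose one
polygonal path from $p$ to $q$ in $E\cap B(x,2^{-n})$. Join any point $v\in E$ to
the points of $S_1$ by polygonal paths in $E$, and let $D$ be the union of $X$ and
all these paths. To obtain $d_x$, pick $p_n\in S_n\cap B(x,\delta_n)$ and
concatenate the paths through $v,p_1,p_2,\ldots$
\end{proof}

We fix $D$, the paths $d_x$, and three sleeves $W_0\supset W_1\supset W_2$, as
follows. Let $W_0:=\R^3\setminus D$. Fix a contraction $h$ into $W_0$ and a round
sleeve $W_1\subset W_0^{h}$. Then fix a contraction $h'$ into $W_1$ and a round
sleeve $W_2\subset W_1^{h'}$. Put
$$
G_i:=W_i\setminus Y=W_i\cap E,\qquad i=0,1,2.
$$

\begin{definition}
An \emph{access} is a polygonal path $a\colon[0,1]\to\R^3$ with $a(0)\in X$ and
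$a((0,1])\subset G_2$. The point $a(0)$ is its \emph{foot}. A \emph{face} is a
component of $G_1$; apart from its foot, every access lies in one face.

Let $a,b$ be accesses with distinct feet. A \emph{chord joining $a$ and $b$} is a
polygonal path which lies in $G_1$ apart from its endpoints, begins with an
initial part of $a$, and ends with a reversed initial part of $b$. Its endpoints
are its \emph{feet}. A chord is \emph{inner} if it lies in $X\cup G_2$.
\end{definition}

\noindent{\bf Example.} Let $Y$ be a hemisphere and $X$ its boundary circle; this
is the hyperspace of a circle with its singletons. There are two faces, one on
each side of $Y$. The ordering which we construct in Section~\ref{sec:order}
generalizes the ordering of the accesses in one of these faces by the position of
their feet on the circle.

\begin{lemma}\label{lem:connect}
For every $\eps>0$ there is $\delta>0$ with the following property. If $x\in X$,
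$p,q\in(X\cup G_2)\cap B(x,\delta)$, and $\Phi\subset X\setminus\{p,q\}$ is
finite, then some continuum in $(X\cup G_2)\cap B(x,\eps)$ contains $p$ and $q$
and misses $\Phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} we can choose $\delta$ so that $p$ and $q$ are joined
in $B(x,\eps/2)$ by paths $\sigma\subset W_2\cup\{p,q\}$ and
$\tau\subset E\cup\{p,q\}$. The closed sets
\begin{align*}
A_1&:=\sigma\cup\{z:\dist(z,Y)\le\dist(z,\R^3\setminus W_2)\}\subset W_2\cup X,\\
A_2&:=\tau\cup\{z:\dist(z,Y)\ge\dist(z,\R^3\setminus W_2)\}\subset E\cup X
\end{align*}
cover $\R^3$, and $A_1\cap A_2\subset X\cup G_2$. Take a closed ball about $x$, of
radius strictly between $\eps/2$ and $\eps$, whose boundary misses $\Phi$.
Removing small open balls about the points of $\Phi$, we get a compact set
$Q\supset\sigma\cup\tau$ with $\check H^1(Q;\Z_2)=0$. By the Mayer--Vietoris
sequence in \v{C}ech cohomology, every continuous function
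$Q\cap A_1\cap A_2\to\Z_2$ is the sum of the restrictions of continuous functions
on $Q\cap A_1$ and on $Q\cap A_2$. Each of these takes equal values at $p$ and
$q$. Hence $p$ and $q$ lie in one component of the compact set
$Q\cap A_1\cap A_2$.
\end{proof}

\begin{lemma}\label{lem:chain}
For every $\eps>0$ there is $\delta>0$ such that the following holds for every
finite set $\Phi\subset X$.
\begin{itemize}
\item[(a)] Every $p\in G_2\cap N_\delta$ is the endpoint $a(1)$ of an access $a$
of diameter less than $\eps$ whose foot is not in $\Phi$.
\item[(b)] If $x,y\in X$, $|x-y|<\delta$ and $\eta>0$, then there is a finite
sequence from $x$ to $y$ in $X\cap B(x,\eps)$ in which consecutive terms are
either less than $\eta$ apart or are the feet of an inner chord contained in
$B(x,\eps)$. The feet of these chords are all distinct and lie outside $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
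(a) Let $\delta$ correspond to $\eps':=\eps/4$ in Lemma~\ref{lem:connect}. Since
$X\setminus\Phi$ is dense in $X$, there is $x\in X\setminus\Phi$ with
$|p-x|<\delta$. Let $L$ be a continuum given by that lemma for $p$ and $x$, and
let $U$ be the component of $p$ in $G_2\cap B(x,\eps')$. Then $L\cap\overline U$
contains a point $z\in X$, for otherwise $L\cap U$ would be open and closed in
$L$. Thus $z\notin\Phi$, and $p$ can be joined to points arbitrarily close to $z$
by polygonal paths in $G_2$ of diameter less than $2\eps'$. Repeat the argument
from such a point with a much smaller $\eps'$, and so on. If the successive values
of $\eps'$ decrease fast enough, the concatenation has diameter less than $\eps$
and converges to a point of $X$ so close to $z$ that it is not in $\Phi$.

(b) Let $\delta$ correspond to $\eps/2$ in Lemma~\ref{lem:connect}, and let $L$ be
a continuum given by it for $x$ and $y$. We may assume $\eta<\eps/2$. Let
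$\theta<\eta/4$ correspond to $\eta/4$ in (a). Take a finite sequence from $x$ to
$y$ in $L$ whose gaps are smaller than $\theta/2$ and than the distance between
$L\setminus N_{\theta/2}$ and $\R^3\setminus G_2$. Keep only the terms which lie
in $N_\theta$. If terms were discarded between two consecutive kept terms, then
the polygon from one to the other through the discarded terms lies in
$G_2\cap B(x,\eps/2)$. Extend it at both ends by accesses of diameter less than
$\eta/4$, each time avoiding $\Phi$ and all feet used before. Finally replace each
kept term by a nearest point of $X$. These points and the feet of the chords form
the required sequence.
\end{proof}

\begin{lemma}\label{lem:shallow}
Let $a,b$ be accesses with distinct feet in the same face. Then for every $\eps>0$
they are joined by an inner chord contained in $N_\eps$.
\end{lemma}

\begin{proof}
Put $N:=N_\eps$. There is $\eps'\in(0,\eps)$ such that every cycle in $N_{\eps'}$
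is homologous in $N$ to a cycle in $E\cap N$. Indeed, subdivide the cycle finely,
move its vertices to nearby points of $E$, and join these by short paths in $E$
using Lemma~\ref{lem:basic}(d). The difference of the two cycles is a sum of
cycles contained in balls $B(x,\eps)$ with $x\in X$.

Take points $p$ and $q$ which cut off very short initial parts of $a$ and $b$.
Since $X$ is connected and $W_2$ and $E$ are locally connected at $X$, they are
joined by paths $\sigma\subset W_2\cap N_{\eps'}$ and
$\tau\subset E\cap N_{\eps'}$. Choose a cycle $z\subset E\cap N$ such that
$\sigma+\tau+z$ bounds in $N$. Let $\lambda\subset G_1$ be a path from $p$ to $q$.
Then $\sigma+\lambda\subset W_1$ bounds in $W_0$, and $\lambda+\tau+z$ bounds in
$E$. So $\sigma+\tau+z$ also bounds in $\R^3\setminus X$. By
Lemma~\ref{lem:mv}(c) it bounds in
$$
N\setminus X=(W_2\cap N)\cup(E\cap N).
$$
By Lemma~\ref{lem:mv}(a), $p$ and $q$ are joined by a polygonal path in
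$G_2\cap N$.
\end{proof}

\section{Ordering of accesses}\label{sec:order}

A path is \emph{admissible} if it lies in $X\cup G_0$ and its endpoints lie in
$X$. Chords are admissible. We close up paths in two ways. For an admissible path
$\beta$ from $x$ to $y$, and for any path $\sigma$ from $p$ to $q$ and any
contraction $g$, define the cycles
$$
\beta^\dn:=\beta+d_x+d_y,\qquad \sigma^g:=\sigma+g_p+g_q.
$$
Let $g$ be a contraction into the sleeve $W_0\setminus\beta$. The set
$$
O_\beta:=\{p\in\R^3: g_p\cap\beta^\dn=\emptyset\}
$$
is open and contains $Y\setminus\beta$. For a path $\sigma$ which misses
$\beta^\dn$ and has its endpoints in $O_\beta$, put
$$
j_\beta(\sigma):=\lk(\sigma^g,\beta^\dn).
$$
This is additive under concatenation, and $j_\beta(\sigma)=0$ if
$\sigma\subset O_\beta$.

In particular, $j_\beta(\alpha)$ is defined for every admissible path $\alpha$
disjoint from $\beta$. This value does not depend on $g$. To see this, let $g'$ be
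another choice and let $y_0$ be an endpoint of $\alpha$. The function
$y\mapsto\lk(g_y+g'_y+g_{y_0}+g'_{y_0},\beta^\dn)$ is locally constant on
$Y\setminus\beta$, which is connected by Lemma~\ref{lem:basic}(a). It vanishes at
$y_0$, hence also at the other endpoint of $\alpha$.

\begin{definition}
The \emph{crossing number} of disjoint admissible paths $\alpha$ and $\beta$ is
$\alpha\cdot\beta:=j_\beta(\alpha)+j_\alpha(\beta)\in\Z_2$.
\end{definition}

The crossing number is symmetric. Computing with one contraction for all the paths
involved, we see that it is additive under concatenation in each variable.

\begin{lemma}\label{lem:cross}
The crossing number has the following properties.
\begin{itemize}
\item[(a)] If chords $\alpha,\alpha'$ join the same accesses and are disjoint from
an admissible path $\beta$, then $\alpha\cdot\beta=\alpha'\cdot\beta$.
\item[(b)] Let $\beta\subset X\cup G_1$ be admissible and $x\in X\setminus\beta$.
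There is a ball about $x$, disjoint from $\beta$, such that $\alpha\cdot\beta=0$
for every admissible path $\alpha$ in this ball.
\item[(c)] Let $K$ be $K_5$ or $K_{3,3}$, and let $\phi\colon K\to\R^3$ map edges
to admissible paths and disjoint edges to disjoint paths. Then
$\sum\phi(e)\cdot\phi(f)=1$, the sum being over unordered pairs of disjoint edges.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After the common end parts are cancelled, $\alpha+\alpha'$ becomes a cycle
$z\subset G_1$. Let $g$ be a contraction into
$W_0\setminus(\alpha\cup\alpha'\cup\beta)$ and put $\Lambda_x:=d_x+g_x$ for
$x\in X$. If $\beta$ runs from $x$ to $y$, then
$$
\alpha\cdot\beta+\alpha'\cdot\beta=\lk(z,\beta^\dn)+\lk(z,\beta^g)
=\lk(z,\Lambda_x+\Lambda_y).
$$
The last expression is defined for all $x,y\in X$ and vanishes for $x=y$. As $X$
is connected, it suffices to show that it is locally constant in $x$. Let $x'\in
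X$ be close to $x$ and let $s$ be the segment $[x,x']$. The cycle $s+g_x+g_{x'}$
bounds the chain $g(s\times[0,1])$, which misses $z$. The cycle $s+d_x+d_{x'}$
misses a fixed chain in $W_0$ bounded by $z$. So neither cycle links $z$.

(b) Otherwise there are admissible paths $\alpha_k$ shrinking to $x$ with
$\alpha_k\cdot\beta=1$. Let $g$ be a contraction into the sleeve
$W_1\setminus(\beta\cup\bigcup_k\alpha_k)$. For large $k$ we have
$\alpha_k\subset O_\beta$, so $j_\beta(\alpha_k)=0$. The cycle $\beta^g$ lies in
$W_1\cup(\beta\cap X)$. Applying $h$, we see that it bounds a chain in
$W_0\cup(\beta\cap X)$. This chain misses $x$, hence it misses $\alpha_k^\dn$ for
large $k$. So $j_{\alpha_k}(\beta)=0$ as well, a contradiction.

(c) Extend $\phi$ to $K^+$ by sending the new vertex to $v$ and the new edges to
the paths $d_x$. Then $\phi(\Delta_f)=\phi(f)^\dn$ is disjoint from $\phi(C_f)$,
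and
$$
\lk(\phi(C_f),\phi(\Delta_f))=\sum_{e\subset C_f}j_{\phi(f)}(\phi(e)),
$$
because the paths $g_x$ cancel in pairs. Sum over $f$ and use
Proposition~\ref{prop:cgs}.
\end{proof}

By general position, a small perturbation of the middle part of a chord makes it
disjoint from finitely many given chords which share no foot with it. Let
$a,b,c,d$ be accesses with distinct feet, such that $a,b$ lie in a common face and
$c,d$ lie in a common face. Choose disjoint chords $\alpha$ joining $a,b$ and
$\beta$ joining $c,d$, and put
$$
[ab|cd]:=\alpha\cdot\beta.
$$
If $\alpha',\beta'$ is another choice, take a chord joining $c,d$ which misses
$\alpha\cup\alpha'$; three applications of Lemma~\ref{lem:cross}(a) give
$\alpha\cdot\beta=\alpha'\cdot\beta'$. The concatenation of chords joining $c,d$
and $d,e$ differs from a chord joining $c,e$ by a path traversed twice. Hence, for
five accesses with distinct feet and $e$ in the face of $c,d$,
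\begin{equation}\label{eq:add}
[ab|cd]+[ab|de]=[ab|ce].
\end{equation}

For $p,q\in G_1$ let $\rho(p,q)$ be their Mazurkiewicz distance in $G_1$, that is,
the infimum of the diameters of paths from $p$ to $q$ in $G_1$. It is infinite for
points in different faces. It satisfies the triangle inequality, is at least
$|p-q|$, and locally equals $|p-q|$. We extend it to accesses by
$\rho(a,\cdot):=\lim_{t\to0}\rho(a(t),\cdot)$. For accesses with distinct feet,
$\rho(a,b)$ is the infimum of the diameters of chords joining them. The
$\rho$-distance to a path is the infimum over its points in $G_1$.

We say that chords $\beta_k$ \emph{approach $X$} if for every $r>0$ all but
finitely many of them lie in $N_r$. The next lemma is the main step. It says that
chords near $X$ can cross only if they come close to each other without passing
through $Y$.

\begin{lemma}\label{lem:near}
Let $\alpha_k,\beta_k$ be inner chords without a common foot, and let
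$\liminf_k\rho(\alpha_k,\beta_k)>0$. Suppose that either
\begin{itemize}
\item[(I)] $\diam\alpha_k\to0$ and $\diam\beta_k\to0$, or
\item[(II)] $\alpha_k=\alpha$ does not depend on $k$, and the $\beta_k$ approach
$X$.
\end{itemize}
Then $\alpha_k\cdot\beta_k=0$ for all large $k$.
\end{lemma}

\begin{proof}
We may assume $\rho(\alpha_k,\beta_k)>2\eps>0$ for all $k$; in particular
$\alpha_k\cap\beta_k=\emptyset$. In both cases the union of $X$ and all the chords
is compact, so $W:=W_0\setminus\bigcup_k(\alpha_k\cup\beta_k)$ is a sleeve. We
compute with one contraction $g$ into $W$. Fix a round sleeve
$V\subset W^g\cap W_2$. Then $V\subset O_\gamma$ for each $\gamma$ among the
chords $\alpha_k,\beta_k$.

A point $p\in G_2$ lies in one of the balls which make up $W_2$. Move from $p$
towards the centre and stop just before the first point of $Y$. This gives a
segment in $G_2$ from $p$ to a point of $V$, which by \eqref{eq:round} is shorter
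than $\dist(p,X)$. Fix one such segment and call it the \emph{spur} at $p$. For a
path $\sigma\subset G_2$ let $\hat\sigma$ be $\sigma$ prolonged by the spurs at
its endpoints.

We claim that there is $\delta>0$ such that for all $x\in X$, all our chords
$\gamma$ and all paths $\sigma$,
\begin{equation}\label{eq:claim}
\sigma\subset G_2\cap B(x,\delta)\ \text{ and }\ \rho(\sigma,\gamma)>2\eps
\quad\Longrightarrow\quad j_\gamma(\hat\sigma)=0.
\end{equation}
Note that $\hat\sigma\subset W_2\cap B(x,2\delta)$. Apply Lemma~\ref{lem:basic}(b)
to $V$ and Lemma~\ref{lem:basic}(c) to $h'$. For small $\delta$ they give a path
$\tau\subset V$ between the endpoints of $\hat\sigma$ such that the cycle
$z:=\hat\sigma+\tau$ lies and bounds in $U:=W_1\cap B(x,\eps)$. Let $C$ be the
component of $U\setminus Y$ containing $\hat\sigma$, and let $C'$ be the union of
the other components. Since $\rho(\sigma,\gamma)>2\eps$, the chord $\gamma$ misses
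$C$. As $U\cap Y\subset V$, the open sets
$$
C\cup(V\cap U)\quad\text{and}\quad C'\cup(V\cap U)
$$
have union $U$, and their intersection is $V\cap U$. The first of them contains
$z$ and misses $\gamma^\dn$. By Lemma~\ref{lem:mv}(b), $z$ is homologous in it to
a cycle $z'\subset V\subset O_\gamma$. Thus
$j_\gamma(\hat\sigma)=\lk(z,\gamma^\dn)=\lk(z',\gamma^\dn)=0$, which proves
\eqref{eq:claim}.

If the spurs at both endpoints of $\sigma$ lie in $O_\gamma$, then
$j_\gamma(\sigma)=j_\gamma(\hat\sigma)$. The spur at $p$ does lie in $O_\gamma$
when $p$ is close enough to a given compact subset of $X\setminus\gamma$.

\textbf{Case I:} For large $k$ the chord $\alpha_k$ lies in $B(x,\delta)$, where
$x$ is one of its feet. Remove from $\alpha_k$ two end parts so short that they
lie in $O_{\beta_k}$ together with the spurs at the points of division. Applying
\eqref{eq:claim} to the rest gives $j_{\beta_k}(\alpha_k)=0$. In the same way
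$j_{\alpha_k}(\beta_k)=0$.

\textbf{Case II:} Let $x,y$ be the feet of $\alpha$, and decrease $\delta$ so that
$|x-y|>2\delta$. Divide $\alpha$, independently of $k$, into an initial part in
$B(x,\delta)$, a middle part $\sigma\subset G_2$, and a final part in
$B(y,\delta)$. At the two points of division insert the spur, traversed in both
directions. The initial part followed by its spur contributes $0$ to
$j_{\beta_k}(\alpha)$: remove a short piece at $x$ as in Case~I and apply
\eqref{eq:claim}. The same holds for the final part. Close up $\hat\sigma$ by a
path in the connected set $V$. The resulting cycle lies in $W_2$ and bounds a
chain in $W_0$. This chain is independent of $k$ and has positive distance from
$X$, so it misses $\beta_k^\dn$ for large $k$. Hence $j_{\beta_k}(\alpha)=0$.

Put $B:=B(x,\delta/2)\cup B(y,\delta/2)$. For large $k$, all points of
$\beta_k\setminus B$ and their spurs lie in $O_\alpha$, because they are close to
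$X\setminus(B(x,\delta/4)\cup B(y,\delta/4))$. Remove short end parts from
$\beta_k$ as in Case~I. Divide the rest, at finitely many points outside $B$, into
paths each of which either misses $B$ or lies in one of $B(x,\delta)$,
$B(y,\delta)$. Paths of the first kind lie in $O_\alpha$, and \eqref{eq:claim}
applies to those of the second kind. Hence $j_\alpha(\beta_k)=0$.
\end{proof}

\begin{remark}\label{rem:ends}
In case {\rm(II)}, let $\alpha$ join $a$ and $b$. The hypothesis
$\liminf_k\rho(\alpha,\beta_k)>0$ holds as soon as $\rho(a,\beta_k)\ge c$ and
$\rho(b,\beta_k)\ge c$ for some $c>0$ and all large $k$. Indeed, two short end
parts of $\alpha$ are within $\rho$-distance $c/2$ of $a$ and $b$, and the rest of
$\alpha$ has positive distance from $X$.
\end{remark}

\begin{lemma}\label{lem:first}
Let $a,a_1,a_2,a_3$ be accesses with distinct feet, and suppose that the face of
$a$ contains at least one $a_i$. Then the indices can be written as $i,j,m$ so
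that $a_m$ lies in the face of $a$, and $[a_ia_j|a\,a_m]=0$ provided that $a_i$
and $a_j$ lie in a common face.
\end{lemma}

\begin{proof}
Let $x_i$ be the foot of $a_i$. For each pair $a_i,a_j$ in a common face fix an
inner chord $\alpha_{ij}$ joining them, by Lemma~\ref{lem:shallow}. Choose $r>0$
such that the four feet are more than $4r$ apart, and such that $B(x_m,3r)$ has
the property of Lemma~\ref{lem:cross}(b) for $\alpha_{ij}$ whenever this chord is
defined and $m\ne i,j$.

By Lemma~\ref{lem:shallow} there is an inner chord in $N_{1/k}$ joining $a$ to
some $a_i$. Follow it from the foot of $a$ up to the first point $p_k$ such that
$\rho(p_k,a_m)\le r$ for some $m$. Pass to a subsequence along which $m$ is
constant. Then $a_m$ lies in the face of $a$. Let $i,j$ be the other indices and
assume that $\alpha_{ij}$ is defined.

By Lemma~\ref{lem:chain}(a) there are, for large $k$, accesses $b_k$ ending at
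$p_k$, with $\diam b_k\to0$ and with feet different from the four given ones.
Continuing from $p_k$ along $b_k$, we obtain inner chords $\beta_k$ which join $a$
and $b_k$ and approach $X$. For large $k$ we have $b_k\subset B(x_m,2r)$. Together
with the choice of $p_k$, this gives $\rho(a_i,\beta_k)\ge r$ and
$\rho(a_j,\beta_k)\ge r$. By Lemma~\ref{lem:near} and Remark~\ref{rem:ends},
$[a_ia_j|a\,b_k]=0$ for large $k$. Also $\rho(b_k,a_m)<2r$ for large $k$, so $b_k$
and $a_m$ are joined by a chord in $B(x_m,3r)$, and $[a_ia_j|b_ka_m]=0$. Now
apply \eqref{eq:add}.
\end{proof}

Two disjoint pairs in a linearly ordered set \emph{interlace} if exactly one
element of the second lies between the elements of the first. This relation is
symmetric.

\begin{proposition}\label{prop:order}
Let $\mathcal A$ be a set of accesses with pairwise distinct feet, and let
$\mathcal A_F$ consist of those which lie in the face $F$.
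\begin{itemize}
\item[(a)] If $a,b\in\mathcal A_F$ and $c,d\in\mathcal A_{F'}$ are distinct and
$F\neq F'$, then $[ab|cd]=0$.
\item[(b)] For every $o\in\mathcal A_F$ there is a linear ordering of
$\mathcal A_F$ with least element $o$ such that, for distinct
$a,b,c,d\in\mathcal A_F$, we have $[ab|cd]=1$ if and only if $\{a,b\}$ and
$\{c,d\}$ interlace.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is Lemma~\ref{lem:first} with $(a_1,a_2,a_3)=(b,c,d)$.

For (b) we first show that, for distinct $a,b,c,d\in\mathcal A_F$,
\begin{equation}\label{eq:one}
\text{exactly one of }\ [ab|cd],\ [ac|bd],\ [ad|bc]\ \text{ equals }1.
\end{equation}
Let $\pi(a,b,c,d)\in\Z_2$ be the sum of these three numbers; it is symmetric in
its arguments. Lemma~\ref{lem:chain}(a), applied to a point of $a$ near its foot,
gives an access $e$ in $F$ with a fifth foot. By \eqref{eq:add},
$$
\pi(a,b,c,d)+\pi(a,b,c,e)=[ab|de]+[ac|de]+[bc|de]=0.
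$$
So $\pi$ has the same value on all five quadruples from $a,b,c,d,e$. Join these
accesses pairwise by chords, those without a common foot being disjoint. By
Lemma~\ref{lem:cross}(c) for $K_5$, the five values add up to $1$. Hence
$\pi(a,b,c,d)=1$. By Lemma~\ref{lem:first} one of the three numbers is $0$, and
\eqref{eq:one} follows.

Now let $a,b,c$ denote distinct elements of $\mathcal A_F\setminus\{o\}$. By
\eqref{eq:add}, for each $a$ there is a $\Z_2$-valued function $s(a,\cdot)$ with
\begin{equation}\label{eq:s}
s(a,b)+s(a,c)=[oa|bc].
\end{equation}
The symmetric function $t(a,b):=s(a,b)+s(b,a)+1$ satisfies
$$
t(a,b)+t(b,c)+t(a,c)=\pi(o,a,b,c)+1=0.
$$
Therefore $t(a,b)=u(a)+u(b)$ for some function $u$. Replacing $s(a,b)$ by
$s(a,b)+u(a)$, we keep \eqref{eq:s} and get $s(a,b)+s(b,a)=1$. Put $a<b$ if
$s(a,b)=1$. If $a<b<c<a$, then \eqref{eq:s} gives
$[oa|bc]=[ob|ac]=[oc|ab]=1$, contrary to \eqref{eq:one}. So $<$ is a linear
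ordering, to which we add $o$ as the least element. By \eqref{eq:s}, $[oa|cd]=1$
exactly when $a$ lies between $c$ and $d$. Together with
$[ab|cd]=[oa|cd]+[ob|cd]$ this proves (b).
\end{proof}

\section{Embeddings}\label{sec:embeddings}

We begin with a family of chords which is large enough to make $X$ locally
connected, but which may have crossings. Let $\delta_n\le2^{-n}$ be a decreasing
sequence such that $\delta_n$ corresponds to $\eps=2^{-n}$ in
Lemma~\ref{lem:chain}. For $n=1,2,\ldots$ take a finite subset of $X$ whose
distance from every point of $X$ is less than $\delta_{n+1}/3$. Apply
Lemma~\ref{lem:chain}(b) with $\eta=\delta_{n+1}/3$ to each pair of its points
which are less than $\delta_n$ apart. We call the resulting chords the
\emph{rungs of level $n$}. After each application, for every face $F$ which has
just received its first rung, choose one further access $o_F$ in $F$ by
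Lemma~\ref{lem:chain}(a). At every stage let $\Phi$ be the set of all feet used so
far.

The rungs are inner chords and form a null family. They have the following
property.
\begin{itemize}
\item[$(*)$] If $x,y\in X$ and $|x-y|<\delta_n/3$, then there is a finite sequence
from $x$ to $y$ in $X\cap B(x,2^{1-n})$ in which consecutive terms are either less
than $\delta_{n+1}/3$ apart or are the feet of a rung of level $n$.
\end{itemize}

Let $\mathcal A$ consist of the accesses joined by the rungs and of the accesses
$o_F$. Their feet are pairwise distinct. Order each nonempty $\mathcal A_F$ as in
Proposition~\ref{prop:order}, with least element $o_F$. Denote the accesses joined
by a rung $\alpha$ by $l_\alpha<r_\alpha$. For rungs in the same face write
$$
\beta\lhd\alpha\quad\text{if}\quad l_\beta<l_\alpha<r_\beta<r_\alpha.
$$

\begin{lemma}\label{lem:null}
The rungs satisfy the following.
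\begin{itemize}
\item[(a)] For every $\eps>0$ only finitely many pairs $\beta\lhd\alpha$ have
$\rho(l_\alpha,r_\beta)\ge\eps$.
\item[(b)] If $\beta\lhd\alpha$, then only finitely many $\beta'\lhd\alpha$ have
$r_{\beta'}>r_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\gamma_k$ are distinct rungs in a face $F$ whose pairs of accesses
interlace a fixed pair $\{u,w\}\subset\mathcal A_F$. Then
\begin{equation}\label{eq:limit}
\min\{\rho(u,\gamma_k),\rho(w,\gamma_k)\}\to0.
\end{equation}
Otherwise we could apply Lemma~\ref{lem:near} and Remark~\ref{rem:ends} to a
subsequence and to an inner chord joining $u$ and $w$, and contradict
Proposition~\ref{prop:order}(b).

(a) Suppose that there are infinitely many such pairs $\beta_k\lhd\alpha_k$. We
may assume that each of the sequences $(\alpha_k)$, $(\beta_k)$ is either constant
or consists of distinct rungs. We show that
$\rho(l_{\alpha_k},r_{\beta_k})\to0$, which is a contradiction.

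\textbf{Case I:} Neither sequence is constant. Both diameters tend to $0$, and
$\rho(\alpha_k,\beta_k)\to0$ by Lemma~\ref{lem:near} and
Proposition~\ref{prop:order}(b). Apply the triangle inequality.

\textbf{Case II:} $\alpha_k=\alpha$, in a face $F$. The accesses of $\beta_k$
interlace both $\{o_F,l_\alpha\}$ and $\{l_\alpha,r_\alpha\}$. Since
$\diam\beta_k\to0$, no subsequence of $(\beta_k)$ can come arbitrarily close to
the feet of $o_F$ and $r_\alpha$ simultaneously. So \eqref{eq:limit} gives
$\rho(l_\alpha,\beta_k)\to0$.

\textbf{Case III:} $\beta_k=\beta$, in a face $F$. The accesses of $\alpha_k$
interlace both $\{o_F,r_\beta\}$ and $\{l_\beta,r_\beta\}$. As in Case~II we get
$\rho(r_\beta,\alpha_k)\to0$.

(b) By (a), an infinite sequence of such rungs $\beta'$ would shrink to the foot
of $l_\alpha$. But their accesses interlace $\{o_F,r_\beta\}$, where $F$ is the
face of $\alpha$, and this contradicts \eqref{eq:limit}.
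\end{proof}

We remove the crossings by dividing every rung at the right ends of the rungs
which cross it from the left. Put
$$
T_\alpha:=\{l_\alpha,r_\alpha\}\cup\{r_\beta:\beta\lhd\alpha\}.
$$
By Lemma~\ref{lem:null}, either $T_\alpha$ is finite, or it consists of $l_\alpha$
and a decreasing sequence which starts at $r_\alpha$ and converges to $l_\alpha$
with respect to $\rho$. A pair of consecutive elements of $T_\alpha$ is called a
\emph{step of $\alpha$}.

\begin{lemma}\label{lem:steps}
No two steps in the same face interlace. For every $\eps>0$ only finitely many
steps $\{u,w\}$ have $\rho(u,w)\ge\eps$.
\end{lemma}

\begin{proof}
Steps of one rung do not interlace. Let $\alpha,\alpha'$ be rungs in the same face
with $l_{\alpha'}<l_\alpha$. An element of $T_{\alpha'}$ lying strictly between
$l_\alpha$ and $r_\alpha$ has the form $r_\beta$ with
$l_\beta\le l_{\alpha'}<l_\alpha$. Then $\beta\lhd\alpha$, so this element belongs
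to $T_\alpha$. Hence no element of $T_{\alpha'}$ lies strictly between the two
elements of a step of $\alpha$, and the first statement follows.

By Lemma~\ref{lem:null}(a), and since $\rho(l_\alpha,r_\alpha)\le\diam\alpha$,
only finitely many pairs $(\alpha,u)$ with $u\in T_\alpha$ have
$\rho(l_\alpha,u)\ge\eps/2$. Each $u$ belongs to at most two steps of $\alpha$.
This gives the second statement.
\end{proof}

Enumerate the steps as $\{u_i,w_i\}$, without repetitions. Choose inductively
chords $\kappa_i$ joining $u_i$ and $w_i$, with $\diam\kappa_i<2\rho(u_i,w_i)$,
such that any two of them without a common foot are disjoint. They form a null
family. By Proposition~\ref{prop:order} and Lemma~\ref{lem:steps},
\begin{equation}\label{eq:zero}
\kappa_i\cdot\kappa_j=0\quad\text{whenever $\kappa_i$ and $\kappa_j$ have no
common foot.}
\end{equation}

Regard $\R^3$ as a subspace of $\R^3\times\ell^2$. Let $J_i$ be the semicircle
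which joins the feet of $\kappa_i$ and bulges in the direction of the $i$-th basis
vector of $\ell^2$. Put
$$
P:=X\cup\bigcup_iJ_i.
$$
The $J_i$ form a null family, so $P$ is a continuum. The sets $J_i\setminus X$ are
pairwise disjoint open arcs, and they are open in $P$. Let
$\phi\colon P\to X\cup G_1$ be the identity on $X$ and map each $J_i$ along
$\kappa_i$. It is continuous because the $\kappa_i$ form a null family.

\begin{proposition}\label{prop:peano}
The continuum $P$ is locally connected. If $e,f\subset P$ are disjoint arcs with
endpoints in $X$, then $\phi(e)$ and $\phi(f)$ are disjoint admissible paths and
$\phi(e)\cdot\phi(f)=0$.
\end{proposition}

\begin{proof}
For a rung $\alpha$, let $P_\alpha$ be the union of the foot of $l_\alpha$ and the
semicircles of all steps of $\alpha$. This is a continuum containing both feet of
$\alpha$, and these continua form a null family by Lemma~\ref{lem:null}(a). Let
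$\eps_n$ be the supremum of $\diam P_\alpha$ over the rungs of level at least $n$.
Then $\eps_n\to0$.

Let $x,y\in X$ and $|x-y|<\delta_n/3$. Apply $(*)$, then apply it at level $n+1$
to every gap which is not spanned by a rung, and continue up to level $m$. Add to
the resulting finite set the continua $P_\alpha$ of the rungs used. We obtain a
compact set which contains $x$ and $y$, lies within $2^{2-n}+\eps_n$ of $x$, and
cannot be split into two nonempty sets at distance $\delta_{m+1}$ or more. A
Hausdorff limit of a subsequence of these sets, as $m\to\infty$, is connected.
Thus nearby points of $X$ lie in small subcontinua of $P$. If points of
$P\setminus X$ converge to $x\in X$, then they are joined to $X$ by subarcs of the
$J_i$ with diameters tending to $0$. So $P$ is connected im kleinen at every
point, and hence locally connected.

An arc with endpoints in $X$ contains every $J_i$ which it meets outside $X$.
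Hence no chord $\kappa_i$ traversed by $\phi(e)$ shares a foot with one traversed
by $\phi(f)$, and the two paths are disjoint. Cover $e\cap X$ by balls given by
Lemma~\ref{lem:cross}(b) for $\beta=\phi(f)$. By compactness, $e$ can be divided
at points of $X$ into finitely many subarcs, each of which is either some $J_i$ or
is mapped by $\phi$ into one of these balls. So $\phi(e)\cdot\phi(f)$ is a finite
sum of terms $\kappa_i\cdot\phi(f)$. For each of them, divide $f$ in the same way
with $\beta=\kappa_i$. This leaves a finite sum of terms $\kappa_i\cdot\kappa_j$,
which vanish by \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
A continuum in the unit sphere is peripheral in the closed unit ball, by the
homotopy $(y,t)\mapsto(1-t)y$. Conversely, let $X$ be a peripheral continuum. We
may assume that it is nondegenerate, and we show that the Peano continuum
$P\supset X$ embeds in $S^2$. By Proposition~\ref{prop:claytor} there are two
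cases to exclude, where $K$ is $K_5$ or $K_{3,3}$. Note that the branch point of
any simple triod in $P$ lies in $X$.

\textbf{Case I:} $P$ contains $K$. Then the vertices of $K$ lie in $X$, and
Proposition~\ref{prop:peano} contradicts Lemma~\ref{lem:cross}(c).

\textbf{Case II:} $P$ contains $K^\infty$. We use the notation of
Section~\ref{sec:prelim}. For $n\ge2$ the copies in $K'_n$ of all vertices of $K$
are branch points of $K^\infty$. So they lie in $X$, and so does their limit $p$.
Let $S_n\subset K'_n$ be the copy of the closed curve $C_{ab}$.

There is an arc $A\subset P$ from $p$ to a point $q\in X\setminus\{p\}$ which
misses $S_n$ for all large $n$. If the arc of $K^\infty$ attached at $p$ meets
$X\setminus\{p\}$, take a subarc of it. Otherwise it is an end part of some $J_i$,
and we take $A=J_i$; the rest of $J_i$ has positive distance from $p$.

The set $G_0$ is obtained from $E$ by removing a locally finite union of segments.
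By Lemma~\ref{lem:basic}(d) and general position, it is connected and locally
connected at $X$. Hence there is an admissible path $\nu$ from $a_2$ to $q$ which
misses $p$. Let $g$ be a contraction into $W_0\setminus(\phi(P)\cup\nu)$. The
cycles $\nu^\dn$ and $\nu^g$ miss $p$. Fix $n\ge3$ so large that $A$ misses $S_n$
and that $\phi(S_n)$ lies in a ball disjoint from both cycles. Summing over the
edges $e$ of $S_n$, we get
\begin{equation}\label{eq:nu}
\sum_e\phi(e)\cdot\nu=\lk(\phi(S_n),\nu^\dn)+\lk(\nu^g,\phi(S_n))=0.
\end{equation}

Let $A'$ be an arc from $a_n$ to $a_2$ in $K_2'\cup\dots\cup K'_{n-1}$. Let $A''$
be an arc which runs from $p$ through $\bigcup_{m>n}K_m'$ to $a_n'$, and then
along the remaining part of the edge to $b_n$. Both miss $S_n$. Map the edge $ab$
of $K$ to the concatenation of $\phi(A')$, $\nu$, $\phi(A)$ and $\phi(A'')$, and
map every other edge to the $\phi$-image of its copy in $K'_n$. The edges disjoint
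from $ab$ are those of $C_{ab}$, so this map satisfies the hypothesis of
Lemma~\ref{lem:cross}(c). By Proposition~\ref{prop:peano} and \eqref{eq:nu} the
sum of its crossing numbers is $0$, a contradiction.
\end{proof}

It remains to verify Definition~\ref{def:per} for hyperspaces. Subcontinua cannot
in general be made to grow continuously inside the given continuum, so we let them
grow inside thin locally connected neighbourhoods of it.

\begin{lemma}\label{lem:hyper}
Let $\mu$ be a Whitney map for a continuum $M$, let $0\le t<\mu(M)$, and put
$\mathcal X:=\mu^{-1}(t)$ and $\mathcal Y:=\{A\in C(M):\mu(A)\ge t\}$. For every
embedding $\iota\colon\mathcal Y\to\R^3$, the set $\iota(\mathcal X)$ is
peripheral in $\iota(\mathcal Y)$.
\end{lemma}

\begin{proof}
Embed $M$ in the Hilbert cube $Q$. Extend $\mu$ to a Whitney map for $Q$, and
$\iota$ to a continuous map $C(Q)\to\R^3$. Let $W$ be a sleeve. The open set
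$\mathcal U:=\iota^{-1}(W)$ contains every $A\in C(M)$ with $\mu(A)>t$.

Choose $\mu(M)=t_1>t_2>\cdots$ converging to $t$. The continuum $M$ is the
intersection of a decreasing sequence of Peano continua in $Q$, for instance of
finite unions of small closed convex neighbourhoods. By compactness of $C(Q)$ we
can choose $M_1\supset M_2\supset\cdots$ from this sequence so that
\begin{equation}\label{eq:thin}
A\in C(M_n)\ \text{ and }\ \mu(A)\ge t_{n+1}\quad\Longrightarrow\quad
A\in\mathcal U.
\end{equation}

Give each $M_n$ a convex metric, and for $A\in\mathcal Y$ let $\Gamma_n(A,r)$ be
the closed $r$-neighbourhood of $A$ in $M_n$. Let $r_1(A)$ be the diameter of
$M_1$ in its convex metric. For $n\ge2$ let $r_n(A)$ be the least $r\ge0$ with
$\mu(\Gamma_n(A,r))\ge t_n$. The function $r_n$ is continuous, because
$\mu(\Gamma_n(A,r))$ increases strictly with $r$ until it reaches $\mu(M_n)>t_n$.
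Put $A_n(s):=\Gamma_n(A,s\,r_n(A))$ for $s\in[0,1]$. Then $A_n(0)=A$,
$A_1(1)=M_1$, and $\mu(A_n(1))=\max\{\mu(A),t_n\}$ for $n\ge2$.

Define $H\colon\mathcal Y\times[0,1]\to C(Q)$ as follows. Let $H(A,0):=A$. During
the time interval $[\frac1{n+1},\frac1n]$ pass from $A_{n+1}(1)$ to $A_n(1)$ by
running, for $s$ from $0$ to $1$,
$$
\text{first through }\ A_{n+1}(1)\cup A_n(s),\qquad
\text{then through }\ A_{n+1}(1-s)\cup A_n(1).
$$
These sets are subcontinua of $M_n$ on which $\mu\ge t_{n+1}$, so they lie in
$\mathcal U$ by \eqref{eq:thin}. They contain $A$ and are contained in
$A_n(1)\cup A_{n+1}(1)$. For $n\ge2$ we have $A\subset A_n(1)$ and
$\mu(A_n(1))-\mu(A)\le t_n-t$. Since $C(Q)$ is compact and $\mu$ is strictly
monotone, $A_n(1)\to A$ uniformly on $\mathcal Y$. Hence $H$ is continuous also at
time $0$. It is constant at time $1$. Therefore
$(\iota(A),s)\mapsto\iota(H(A,s))$ is the required homotopy.
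\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is nondegenerate. By Lemma~\ref{lem:hyper} and
Theorem~\ref{thm:crit}, every Whitney level of $X$ embeds in $S^2$. Taking $t=0$,
so does $X$. This embedding is not onto. Otherwise $X$ would contain four arcs
which meet only in a common endpoint, and the subcontinua of their union
containing that point would form a $4$-cell in $C(X)$. Hence $X$ embeds in the
plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hi}]
One implication is Theorem~\ref{thm:main}. The other is Tymchatyn's theorem
\cite{Ty} that the hyperspace of every hereditarily indecomposable plane continuum
embeds in $\R^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ar}]
Let $f_t$ be as in the definition of a $Z$-set $X$, and let $c_t\colon Y\to Y$ be
a homotopy from the identity to a constant map. Then $f_t\circ c_t$ is another
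such homotopy, and it takes values in $Y\setminus X$ for $t>0$. So $X$ is
peripheral in $Y$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{remark}
Planarity of $X$ is not sufficient for $C(X)$ to embed in $\R^3$, as the union of
four arcs in the proof of Theorem~\ref{thm:main} shows. Theorem~\ref{thm:main}
reduces the description of all continua whose hyperspaces embed in $\R^3$ to a
question about plane continua, which we do not address here.
\end{remark}

\end{document}
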